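\documentclass[12pt]{iopart}
\newcommand{\E}{{\rm E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Long range correlations of mobility in colloidal liquids: rigorous lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the spatial correlations of particle motion in an equilibrium suspension of Brownian spheres. No elastic or gaussian approximation is made. If the displacements at lag time $t$ are still of the order of a diameter, the volume integral of the mobility correlation function is at least of order $t^{1/2}$. This holds for squared displacements, and with an arbitrarily small loss in the exponent for displacement magnitudes and for the four-point susceptibility $\chi_4$. An exponential decay length must therefore grow at least as a power of the cage lifetime. When hydrodynamic interactions are included, no finite decay length exists at any concentration or lag time: the mobility correlations cannot decay as any power faster than $1/r^2$, and $\chi_4$ diverges with the size of the sample.
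\end{abstract}

\maketitle

\section{Introduction}

A liquid near its glass transition flows enormously more slowly than an ordinary liquid, yet snapshots of the two look much alike. Since Adam and Gibbs \cite{ag}, the difference has been sought in a length over which particles move cooperatively. Simulations found such a length in the correlations of particle displacements \cite{donati,doliwa}, and Weeks, Crocker and Weitz measured it in colloids \cite{wcw}. They reported that the displacement vectors and their magnitudes (the mobilities) both have exponentially decaying correlations, with a range of a few diameters. The mobility length doubled between volume fractions 0.46 and 0.56, and whether it diverges was left open. Later simulations of hard spheres found a length growing as the logarithm of time \cite{fzs}.

General inequalities have also pointed to slow growth. The susceptibility $\chi_4$ is bounded below by a squared response to density or temperature \cite{berthier}, and in spin models a static length is bounded below in terms of the relaxation time \cite{ms}. For activated relaxation both bounds are powers of a logarithm. Faster growth is known in solids. Toninelli {\it et al} \cite{toninelli} showed that an overdamped harmonic medium has $1/r^2$ mobility correlations and $\chi_4\sim t^{1/2}$, and suggested that this contribution might dominate at low temperature. Their calculation requires a gaussian displacement field on a permanent network, and they noted that they had no description of the crossover to collective relaxation. For the displacement vector, a $1/r$ law follows from continuum theory \cite{crocker} or from broken symmetry in a glass \cite{sf}. It is seen in simulations \cite{fs} and in the response of colloids to a driven probe \cite{habdas}. Correlated vectors need not have correlated magnitudes, however, as any field of unit vectors shows.

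We study Brownian spheres with hard cores, with and without hydrodynamic interactions. We show that the harmonic laws are lower bounds for these particles, and that they remain so at the time scale of cage rearrangements, however nongaussian the motion is. The link between directions and magnitudes is supplied by detailed balance. The same link shows that, in a momentum-conserving solvent, the range of mobility correlations is always infinite.

\section{Theoretical Methods}

The particles occupy a periodic cube of side $L$, at number density $\rho$. Their hard-core diameters lie between 1 and 2, which fixes the unit of length. They may also have smooth nonnegative pair potentials of range at most 3, representing screened charges. The total potential energy is $\Phi$, in units of $k_BT$. The ensemble is canonical, or any mixture of canonical ensembles such as the grand canonical one.

The configuration $X=(\vec x_1,\dots,\vec x_N)$ follows the stationary, reversible diffusion with reflection at contact \cite{reflect},
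\begin{equation}
dX=dW+(\nabla\cdot D-D\nabla\Phi)\,ds+\sum_{i<j}D\nabla r_{ij}\,d\Lambda_{ij}.
\label{sde}
\end{equation}
Here $W$ is a martingale with covariance $2D\,ds$, $r_{ij}$ is the distance between two centres, and the local time $\Lambda_{ij}$ grows only when the two cores touch. For {\it free-draining} dynamics, $D$ is the identity. For {\it hydrodynamic} dynamics, $D(X)$ is the full many-body Stokes mobility. Each particle then presents to the solvent a sphere whose diameter is a fixed fraction $\gamma<1$ of its core diameter, as in the usual excluded-shell model of stabilized colloids. With unit solvent viscosity, the principle of minimum dissipation reads
\begin{equation}
V\cdot D^{-1}V=\min\int|\nabla\vec v|^2\,d^3x .
\label{stokes}
\end{equation}
The minimum is over periodic incompressible flows of zero mean that move each sphere rigidly with translational velocity $\vec V_i$. For both dynamics the unit of time is, up to a constant, the time a free particle takes to diffuse its own size.

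We write $\E$ for the ensemble average, $\|F\|^2=\E|F|^2$, and $\langle F\rangle=\E\sum_iF_i/(\rho L^3)$ for the average over particles. The positive constants $c$ and $C$ may change from line to line. They depend only on $\gamma$, on a bound for the second derivatives of the pair potentials, and on a lower bound for $\rho$. In particular they stay fixed as the sample is concentrated.

Three facts about this model will be used. The first comes from packing. A ball $B'$ of radius $2R\ge1$ holds at most $CR^3$ centres. Suppose that $F_i$ is unchanged by a translation of the whole trajectory. The Cauchy--Schwarz inequality and translation invariance then give, for any time $s$,
\begin{equation}
\Big\|\sum_{i:\,\vec x_i(s)\in B'}|F_i|\Big\|\le CR^3\langle F^2\rangle^{1/2}.
\label{pack}
\end{equation}

The second comes from time reversal. For a smooth field $\alpha(X)$ consider the Stratonovich integral $J=\int_0^t\alpha\circ dX$. By (\ref{sde}), $J=W^\alpha+Y$, where $W^\alpha=\int_0^t\alpha\cdot dW$ and
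\begin{equation}
Y=\int_0^t[\nabla\cdot(D\alpha)-D\alpha\cdot\nabla\Phi]\,ds
+\sum_{i<j}\int_0^tD\alpha\cdot\nabla r_{ij}\,d\Lambda_{ij}.
\label{drift}
\end{equation}
Under $s\to t-s$, $J$ is odd and $Y$ is even. Denoting the reversed trajectory by a bar, we obtain the Lyons--Zheng decomposition \cite{lz}
\begin{equation}
J=\frac12(W^\alpha-\overline{W^\alpha}),\qquad
\vec u_i=\frac12\Big(\vec W_i(t)-\overline{\vec W_i(t)}\Big),
\label{lz}
\end{equation}
where $\vec u_i=\vec x_i(t)-\vec x_i(0)$ is the unwrapped displacement. The diagonal blocks of $D$ obey $D_{ii}\le C$. For hydrodynamic dynamics this follows from (\ref{stokes}) and the Sobolev inequality, which give $|\vec V_i|^2\le C(\int|\vec v|^6)^{1/3}\le C\,V\cdot D^{-1}V$ for all $V$. By the Burkholder inequality, the $k$th moments of $\vec W_i(t)$ and $\vec u_i$ are at most $C_kt^{k/2}$, uniformly in $L$.

The third is static. Fix $0<\epsilon\le1$, join two particles when the gap between their cores is less than $\epsilon$, and let $n_i$ be the number of particles in the cluster containing $i$. The number
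\begin{equation}
\Gamma=\langle n^4\rangle/\epsilon^2\ \ge1
\end{equation}
will play the role of an elastic modulus. Any $\epsilon$ may be used, and $\Gamma$ is determined by snapshots alone.

In the grand canonical ensemble $\epsilon$ can be chosen so that $\Gamma$ is bounded uniformly in $L$, at every total activity $\zeta$. Indeed, for repulsive forces the $k$-particle densities are at most $\zeta^k$ \cite{ruelle}. The shell available to a bonded neighbour has volume at most $36\pi\epsilon$. The mean number of self-avoiding chains with $k$ bonds is thus at most $L^3\zeta(36\pi\epsilon\zeta)^k$, which is at most $L^3\zeta2^{-k}$ if $\epsilon=\min(1,1/(72\pi\zeta))$. If no such chain starts at $i$, its cluster lies within distance $3k$, so $n_i\le Ck^3$. Summing over $k$ gives
\begin{equation}
\Gamma\le C(1+\zeta)^3 .
\label{gamma}
\end{equation}

\section{Results}

We consider three measures of mobility: the squared displacement $m=u^2$, the magnitude $m=u=|\vec u|$ used in \cite{wcw}, and the overlap measure $m=1-\exp(-u^2/2d^2)$ with fixed width $d$. Put $\delta m_i=m(\vec u_i)-\langle m\rangle$. The correlation functions are
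\begin{equation}
S_{\vec u}(\vec r,t)=\frac{\langle\vec u_i\cdot\vec u_j\rangle}{\langle u^2\rangle},\qquad
S_m(\vec r,t)=\frac{\langle\delta m_i\,\delta m_j\rangle}{\langle\delta m^2\rangle},
\end{equation}
with the numerators averaged over pairs at separation $\vec r$. For $m=u$, $S_m$ is the function $S_{\delta u}$ of \cite{wcw}. We measure separations between the mid-time positions $\vec z_i=\vec x_i(t/2)$. This convention has no effect on the susceptibility
\begin{equation}
\chi_m(t)=\frac{1}{\rho L^3}\,\E\Big(\sum_i\delta m_i\Big)^2
=\langle\delta m^2\rangle\Big[1+\rho\int g\,S_m\,d^3r\Big],
\label{chi}
\end{equation}
where $g$ is the pair correlation function. For the overlap, $\chi_m$ is the self part of the usual $\chi_4$.

To resolve distance, take a ball $B$ of radius $R$ and form the totals
\begin{equation}
\vec U_R=\sum_{\vec z_i\in B}\vec u_i,\qquad Q_R=\sum_{\vec z_i\in B}\delta m_i .
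\end{equation}
Their mean squares are windowed integrals of the correlation functions. For example,
\begin{equation}
\E Q_R^2=\rho\langle\delta m^2\rangle\Big[|B|+\rho\int g\,S_m\,|B\cap(B+\vec r)|\,d^3r\Big].
\label{window}
\end{equation}
Short range correlations give growth as $R^3$, while a tail $r^{-\beta}$ with $\beta<3$ gives $R^{6-\beta}$. The only dynamical input we need is the size of single-particle displacements over half the lag time,
\[
w_k=1+\langle|\vec x(t/2)-\vec x(0)|^k\rangle .
\]

\begin{theorem}
Let $R\le L/8$, and suppose that either

{\rm (I)} $C\Gamma w_4\le R\le(\Gamma t)^{1/2}$, with either dynamics, or

{\rm (II)} the dynamics is hydrodynamic, $t\ge1$, and $R\ge C\Gamma t^2$.

\noindent Then
\begin{equation}
\E|\vec U_R|^2\ge c\,R^5/\Gamma,
\label{mainU}
\end{equation}
and for $m=u^2$,
\begin{equation}
\E Q_R^2\ge c\,R^4/\Gamma^2,\qquad \chi_m(t)\ge c\,R/\Gamma^2 .
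\label{mainQ}
\end{equation}
For the other two mobilities and any integer $p\ge1$, (\ref{mainQ}) holds with an extra factor $c_p(\Gamma Rw_{2p+2})^{-\nu/p}$ on the right. Here $\nu=1$ for $m=u$, and $\nu=5$ for the overlap, for which $c_p$ also depends on $d$. With hydrodynamic dynamics and $0<t<1$, the conclusions hold for $R\ge C\Gamma/t$, with $\Gamma$ replaced by $\Gamma/t$.
\end{theorem}

The proof has three ingredients. The first converts correlations of direction into correlations of mobility. Let $Z$ be the configuration at time $t/2$, including the number and sizes of the particles, and set
\[
\vec y_i=\vec x_i(t)-\vec z_i,\qquad \vec y_i{}'=\vec x_i(0)-\vec z_i,\qquad \vec u_i=\vec y_i-\vec y_i{}' .
\]
By the Markov property and reversibility, the families $y$ and $y'$ are independent and identically distributed given $Z$. The two halves of one trajectory are thus two runs of an isoconfigurational ensemble \cite{iso}. We also use the representation
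\[
m(\vec u)=\int(1-\cos\vec q\cdot\vec u)\,\mu(q)\,d^3q,
\]
with $\mu=1/(\pi^2q^4)$ for $m=u$ and a gaussian $\mu$ for the overlap.

\begin{lemma}
For each mobility there are $H_{ij}(Z)\ge0$ such that, for every set $\cal S$ of particles determined by $Z$,
\begin{equation}
\E\Big(\sum_{i\in\cal S}\delta m_i\Big)^2\ge\E\sum_{i,j\in\cal S}H_{ij}.
\label{wick}
\end{equation}
For $m=u^2$, $H_{ij}$ is the sum of the squared entries of $K_{ij}=\E[\vec u_i\otimes\vec u_j|Z]$. For the other two, and any real $f(\vec y)=\int\hat f(\vec q)e^{i\vec q\cdot\vec y}d^3q$ with $\hat f$ smooth and compactly supported,
\begin{equation}
|{\rm Cov}(f(\vec y_i),f(\vec y_j)|Z)|\le H_{ij}^{1/2}\int\frac{|\hat f|^2}{\mu}\,d^3q .
\label{test}
\end{equation}
\end{lemma}

\noindent{\it Proof.} By conditional independence,
\[
\Pi F=F-\E[F|Z,y]-\E[F|Z,y']+\E[F|Z]
\]
is an orthogonal projection on functions of $(Z,y,y')$. It annihilates every term that lacks either $y$ or $y'$. Hence (\ref{wick}) holds with $H_{ij}=\E[\Pi m(\vec u_i)\,\Pi m(\vec u_j)|Z]$.

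For $m=u^2$ we have $\Pi u_i^2=-2\,\delta\vec y_i\cdot\delta\vec y_i{}'$, where $\delta$ now subtracts the mean given $Z$. So $H_{ij}$ is four times the sum of the squared entries of ${\rm Cov}(\vec y_i,\vec y_j|Z)=K_{ij}/2$.

For the other two, let $e_i(\vec q)=e^{i\vec q\cdot\vec y_i}-\E[e^{i\vec q\cdot\vec y_i}|Z]$, and define $e_i'$ likewise. Then $\Pi m(\vec u_i)=-\int e_i(e_i')^*\mu\,d^3q$, and therefore
\[
H_{ij}=\int\!\!\int\big|\E[e_i(\vec q)\,e_j(\vec k)^*|Z]\big|^2\mu(q)\mu(k)\,d^3q\,d^3k\ \ge0 .
\]
The integrals may be exchanged because $\int|e_i|^2\mu\,d^3q\le2\E[m(\vec u_i)|Z,y]$. The covariance in (\ref{test}) is the integral of $\hat f(\vec q)\hat f(\vec k)^*\E[e_i(\vec q)e_j(\vec k)^*|Z]$, so (\ref{test}) is the Cauchy--Schwarz inequality.

\medskip
The projection $\Pi$ is Hoeffding's \cite{hoeffding}, and for $m=u$ the quantity $H_{ij}$ is a squared distance covariance \cite{szekely}. The sum of the $H_{ij}$ is a dynamical counterpart of the spin glass susceptibility; related decompositions of $\chi_4$ appear in \cite{decomp}. What matters here is that each term is nonnegative, so that nothing the rearranging particles do can cancel it.

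The second ingredient shows that collective motion cannot be too small. It is a finite-time form of Bogoliubov's inequality \cite{mermin}, similar in spirit to fluctuation--response inequalities \cite{dechant}. Call a smooth field $V(X)$ {\it admissible} if $\vec V_i=\vec V_j$ whenever the gap between $i$ and $j$ is below $\epsilon/2$.

\begin{lemma}
Let $V$ be admissible, $b=\nabla\cdot V-V\cdot\nabla\Phi$, and $J=\int_0^t\alpha\circ dX$. Then
\begin{equation}
|\E\,\alpha\cdot V|\le\|J\|\left[\Big(\frac{\E\,V\cdot D^{-1}V}{2t}\Big)^{1/2}+\|b\|\right],
\label{bog}
\end{equation}
and, with $\Phi''$ the Hessian of $\Phi$,
\begin{equation}
\|b\|^2=\E\big[{\rm tr}(\nabla V\,\nabla V)+V\cdot\Phi''V\big].
\label{bochner}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Write $J(s,s')$ for the integral from $s$ to $s'$. We first show that $F(s)=\|J(0,s)\|^2$ is nondecreasing. With $j=\E[J(0,\tau)|X(0)]$, stationarity and time reversal give
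\begin{eqnarray*}
F(s+2\tau)-2F(s+\tau)+F(s)&=&2\E[J(0,\tau)J(s+\tau,s+2\tau)]\\
&=&-2\E[j(X(0))\,j(X(s))].
\end{eqnarray*}
Autocorrelations of a reversible diffusion are nonnegative, so the continuous function $F$ is concave. A nonnegative concave function on $[0,\infty)$ is nondecreasing.

Now let $J'=W'+Y'$ be the integral of the field $D^{-1}V$. Admissibility removes the contact terms from (\ref{drift}), so $Y'=\int_0^tb\,ds$. Odd and even quantities are orthogonal, whence
\[
\|J'\|^2\le\|W'\|^2=2t\,\E\,V\cdot D^{-1}V
\]
and
\[
2t\,\E\,\alpha\cdot V=\E\,W^\alpha W'=\E\,JJ'+\E\,YY'.
\]
To treat the last term, split $Y$ at time $s$ and reverse the first piece. Since $J-Y$ is a martingale,
\[
\E[Y\,b(X(s))]=\E[b(X(0))J(0,s)]+\E[b(X(0))J(0,t-s)].
\]
Monotonicity of $F$ gives $|\E\,YY'|\le2t\|b\|\,\|J\|$, and (\ref{bog}) follows.

An admissible field is tangent to the contact surfaces, so integration by parts gives $\E[bf]=-\E[V\cdot\nabla f]$ with no boundary term. The field $\tilde V=(V\cdot\nabla)V$ is also admissible, so its function $\tilde b$ has mean zero. Direct differentiation gives $V\cdot\nabla b=\tilde b-{\rm tr}(\nabla V\,\nabla V)-V\cdot\Phi''V$. Taking $f=b$ proves (\ref{bochner}).

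\medskip
The right side of (\ref{bochner}) will be a sum of local terms, so no decay of static correlations has to be assumed. A smooth deformation of space is not admissible, however, because it drives touching spheres into each other. The third ingredient repairs this by moving nearly touching particles together, an idea taken from proofs of the Mermin--Wagner theorem for singular potentials \cite{richthammer}.

Centre $B$ at the origin. Fix a smooth, nonnegative, nonzero $\psi$ supported in the unit ball, and define
\begin{equation}
h(\vec x)=\int h_1(\vec x{}')\,1_B(\vec x-\vec x{}')\,d^3x',\qquad h_1(\vec x)=R^{-2}\psi(\vec x/R).
\label{h}
\end{equation}
We use the longitudinal field $\vec a=\nabla h$ or the transverse field $\vec a=\nabla\times(h\hat e)$, with $\hat e$ a unit vector. Each is a fixed function of $\vec x/R$, is supported in the ball $B'$ of radius $2R$, and has $|\nabla\vec a|\le C/R$. From now on $\vec\alpha_i=\vec a(\vec x_i)$.

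\begin{lemma}
For $C\Gamma\le R\le L/8$ there is an admissible $V$ with
\begin{equation}
\E\,\alpha\cdot V\ge cR^3,\qquad\|b\|^2\le C\Gamma R,\qquad \E\,V\cdot D^{-1}V\le CR^3 .
\label{trial}
\end{equation}
For the transverse field with hydrodynamic dynamics, also $\E\,V\cdot D^{-1}V\le C\Gamma R$.
\end{lemma}

\noindent{\it Proof.} Choose a smooth function $P$ of the gap, equal to 1 below $\epsilon/2$ and to 0 above $\epsilon$, with $0\le P\le1$ and $|P'|\le3/\epsilon$. Link each pair independently with probability $P$. Let $T\alpha$ be the result of averaging $\alpha$ over each linked group, and let $V$ be the mean of $T\alpha$ over the links. Then $V$ is smooth and admissible.

Call a particle active if its cluster has a member in $B'$. For all other particles $\vec V_i$ and its derivatives vanish. By translation invariance,
\begin{equation}
\E\sum_{i\ \rm active}n_i^3\le\E\sum_{\vec x_j\in B'}n_j^4\le CR^3\langle n^4\rangle .
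\label{active}
\end{equation}
The group of $i$ lies inside its cluster, whose diameter is at most $3n_i$. Thus $|(T\alpha)_i-\vec\alpha_i|\le Cn_i/R$ for every possible choice of links. By (\ref{active}), both $|T\alpha-\alpha|^2$ and $|V-\alpha|^2$ have mean at most $C\Gamma R$. Since $T$ is an orthogonal projection, $\alpha\cdot T\alpha=|\alpha|^2-|T\alpha-\alpha|^2$ and $|V|\le|\alpha|$. Also $\E|\alpha|^2=\rho\int|\vec a|^2$ is a constant times $\rho R^3$. This proves the first bound in (\ref{trial}), and the third for free-draining dynamics.

The derivative $\partial\vec V_i/\partial\vec x_l$ vanishes unless $l$ is in the cluster of $i$. It has one term from $\nabla\vec a(\vec x_l)$, and one from each of the boundedly many possible links at $l$. A link term is $\nabla P$ times a mean difference of two averages of $\alpha$ within the cluster. Hence $|\partial\vec V_i/\partial\vec x_l|\le Cn_i/(\epsilon R)$. For a pair within range of the potential, $|\vec V_i-\vec V_j|\le C(n_i+n_j)/R$, where only active particles need be counted on the right. Both terms in the bracket of (\ref{bochner}) are therefore at most $C(\epsilon R)^{-2}\sum_{i\ \rm active}n_i^3$, and (\ref{active}) gives $\|b\|^2\le C\Gamma R$.

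For hydrodynamic dynamics we build a trial flow in (\ref{stokes}). Take smooth cutoffs $\Theta_i$ equal to 1 on the hydrodynamic sphere of $i$ and supported inside its hard core. Their supports are disjoint. Given a periodic vector potential $\vec A$, put
\begin{eqnarray*}
\vec\Delta_i&=&\vec V_i-(\nabla\times\vec A)(\vec x_i),\\
\vec A_i(\vec x)&=&\vec A(\vec x_i)+(\vec x-\vec x_i)\cdot\nabla\vec A(\vec x_i)+\frac12\vec\Delta_i\times(\vec x-\vec x_i),\\
\vec v&=&\nabla\times\Big[\vec A+\sum_i\Theta_i(\vec A_i-\vec A)\Big].
\end{eqnarray*}
This flow is incompressible, has zero mean, and equals $\vec V_i$ on sphere $i$. By Taylor's theorem, with $\vec A''$ the array of second derivatives,
\[
\int|\nabla\vec v|^2\le C\int|\vec A''|^2+C\sum_i\Big(\sup_{{\rm core}\ i}|\vec A''|^2+|\vec\Delta_i|^2\Big).
\]
The choice $\vec A=0$ gives $V\cdot D^{-1}V\le C|V|^2$, which completes (\ref{trial}). For the transverse field, $\vec A=h\hat e$ gives $V\cdot D^{-1}V\le CR+C|V-\alpha|^2$, whose mean is at most $C\Gamma R$.

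\medskip
\noindent{\it Proof of Theorem 1.} Let $I=\sum_i\vec a(\vec z_i)\cdot\vec u_i$. By (\ref{h}), $I$ is a superposition of translates of $\vec U_R$, with weight $\nabla h_1$ or $\nabla h_1\times\hat e$. The integral of $|\nabla h_1|$ does not depend on $R$, so $\|I\|\le C\|\vec U_R\|$. For (\ref{mainU}) it is therefore enough to show $\|I\|\ge cR^{5/2}\Gamma^{-1/2}$.

In case (I) take the longitudinal field. Since $R^2/t\le\Gamma$, Lemmas 2 and 3 give
\begin{equation}
\|J\|\ge\frac{cR^3}{(R^3/t)^{1/2}+(\Gamma R)^{1/2}}\ge cR^{5/2}\Gamma^{-1/2}.
\label{Jlow}
\end{equation}
Here $J=\sum_i[h(\vec z_i+\vec y_i)-h(\vec z_i+\vec y_i{}')]$, and $I$ is its linearization about the points $\vec z_i$. The remainder for $h(\vec z_i+\vec y_i)$ is at most $C|\vec y_i|^2/R$. It vanishes unless particle $i$ is in $B'$ at time $t/2$ or at time $t$. The remainder for $\vec y_i{}'$ is similar, so (\ref{pack}) yields
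\[
\|J-I\|\le CR^2w_4^{1/2}.
\]
This estimate allows the remainders to be perfectly correlated. It is nevertheless less than half the lower bound in (\ref{Jlow}) once $R\ge C\Gamma w_4$.

In case (II) take the transverse field. Lemmas 2 and 3 now give
\[
\|J\|\ge cR^{5/2}[\min(t,1)/\Gamma]^{1/2},
\]
with no upper limit on $R$ other than $L/8$. Time reversal leaves $Z$ unchanged, so (\ref{lz}) gives $J-I=(G-\overline G)/2$, where
\[
G=\sum_i[\vec a(\vec x_i(0))-\vec a(\vec z_i)]\cdot\vec W_i(t)+\sum_i\int_0^t\vec\delta_i\cdot d\vec W_i
\]
and $\vec\delta_i=\vec a(\vec x_i(s))-\vec a(\vec x_i(0))$. By (\ref{pack}) and the moment bounds following (\ref{lz}), the first sum has norm at most $CR^2t$. Since $D$ is positive and $D_{ii}\le C$, we have $\delta\cdot D\delta\le C(\sum_i|\vec\delta_i|)^2$. The mean of this is at most $CR^4s$, again by (\ref{pack}), so the second sum also has norm at most $CR^2t$. Thus $\|J-I\|\le CR^2t$. This is less than half the lower bound on $\|J\|$ under the stated conditions, both for $t\ge1$ and for $t<1$. This proves (\ref{mainU}). For $t<1$, read $\Gamma/t$ for $\Gamma$ in what follows.

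Next let $m=u^2$, and write ${\cal H}=\E\sum_{\vec z_i,\vec z_j\in B}H_{ij}$. The sum has at most $CR^6$ terms, and $({\rm tr}K_{ij})^2\le3H_{ij}$. Hence
\[
\E|\vec U_R|^2=\E\sum_{\vec z_i,\vec z_j\in B}{\rm tr}K_{ij}\le CR^3{\cal H}^{1/2},
\]
so ${\cal H}\ge cR^4/\Gamma^2$. Lemma 1 gives $\E Q_R^2\ge\cal H$. Now integrate $\cal H$ over all positions of the centre of $B$. Each pair is counted with weight at most $|B|$, and every $H_{ij}$ is nonnegative. Lemma 1, applied to all the particles, gives
\begin{equation}
\rho L^3\chi_m\ge\E\sum_{i,j}H_{ij}\ge L^3{\cal H}/|B|.
\label{global}
\end{equation}
This proves (\ref{mainQ}).

For the other two mobilities we truncate large displacements, allowing constants to depend on $p$ and $d$. Take a real $\theta_0$ with smooth, compactly supported Fourier transform and $\theta_0(0)=1$. The function $\theta=1-(1-\theta_0)^p$ has the same properties, and $|1-\theta(\vec y)|\le C|\vec y|^p$. Put $\vec f(\vec y)=\vec y\,\theta(\vec y/\lambda)$ with $\lambda\ge1$, and
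\[
\vec U_R^\lambda=\sum_{\vec z_i\in B}[\vec f(\vec y_i)-\vec f(\vec y_i{}')].
\]
By (\ref{pack}), $\|\vec U_R-\vec U_R^\lambda\|\le CR^3\lambda^{-p}w_{2p+2}^{1/2}$. With $\lambda=C(\Gamma Rw_{2p+2})^{1/(2p)}$, the bound (\ref{mainU}) therefore holds for $\vec U_R^\lambda$ as well.

The Fourier transform of each component of $\vec f$ is $\lambda^4$ times a fixed function of $\lambda\vec q$. The integral in (\ref{test}) is then $C\lambda$ for $m=u$ and at most $C\lambda^5$ for the overlap. Consequently
\[
\E|\vec U_R^\lambda|^2=2\E\sum_{\vec z_i,\vec z_j\in B}{\rm tr}\,{\rm Cov}(\vec f(\vec y_i),\vec f(\vec y_j)|Z)\le C\lambda^\nu R^3{\cal H}^{1/2}.
\]
So ${\cal H}\ge cR^4\Gamma^{-2}\lambda^{-2\nu}$. The bounds $\E Q_R^2\ge\cal H$ and (\ref{global}) finish the proof.

\medskip
We now apply the theorem to the approach to the glass transition. In a large sample, take $R=(\Gamma t)^{1/2}$ in case (I). This gives
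\begin{equation}
\chi_{u^2}(t)\ge c\,\Gamma^{-3/2}\,t^{1/2}\qquad\mbox{whenever}\quad w_4\le c\,(t/\Gamma)^{1/2}.
\label{sqrt}
\end{equation}
The condition does not require particles to keep their neighbours. In a sufficiently slow liquid they may have moved several diameters.

Consider a sequence of equilibrium states with lag times $t\to\infty$, such as their cage rearrangement times. Suppose that $\Gamma$ and each $w_k$ stay bounded, or grow more slowly than every power of $t$. By (\ref{gamma}), the condition on $\Gamma$ is automatic at bounded activity. Taking $p$ large gives $\chi_m\ge t^{1/2-o(1)}$ for all three mobilities. If $|g\,S_{\delta u}|\le S_0e^{-r/\xi_{\delta u}}$, then (\ref{chi}) gives $\chi_u\le\langle u^2\rangle(1+8\pi\rho S_0\xi_{\delta u}^3)$. Provided $S_0$ also grows more slowly than every power of $t$, we conclude that
\begin{equation}
\xi_{\delta u}\ge t^{1/6-o(1)} .
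\label{xi}
\end{equation}
A decay length describing the whole correlation function can neither saturate nor grow logarithmically along such a sequence.

With hydrodynamic interactions no assumption of slow dynamics is needed. Fix any activity and any $t>0$. Then $\Gamma$ and all the $w_k$ are bounded uniformly in $L$. Taking $R=L/8$ gives, as $L\to\infty$,
\begin{equation}
\chi_{u^2}\ge c\,\min(t,1)^2\,L/\Gamma^2,\qquad \chi_u,\ \chi_4\ge L^{1-o(1)} .
\label{L}
\end{equation}
This divergence reflects a true tail, since the bound on $\E Q_R^2$ also holds at fixed large $R$ as $L\to\infty$. By (\ref{window}), no estimate $|g\,S_m|\le S_0r^{-\beta}$ with $\beta>2$ can hold uniformly in $L$. In the same way (\ref{mainU}) excludes $\beta>1$ for $S_{\vec u}$, which supports the crossover to $1/r$ anticipated in \cite{wcw} on continuum grounds.

These bounds may be compared with the harmonic solid of modulus $\kappa$, where $\chi_4\propto\kappa^{-3/2}t^{1/2}$ and the $1/r^2$ tail extends to $(\kappa t)^{1/2}$ \cite{toninelli}. Case (I) has exactly this form, with $\Gamma$ in place of $\kappa$. The exponents in (\ref{mainU}), (\ref{mainQ}) and (\ref{sqrt}) therefore cannot be raised by any argument that applies equally to that solid. We have not proved matching upper bounds for the liquid.

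Lemma 1 also has a consequence with no unknown constants. Split $S_{\vec u}=S_L+S_T$ into the contributions of components along and across $\vec r$, as in \cite{wcw}. For $m=u^2$, $H_{ij}$ is at least the square of the longitudinal entry of $K_{ij}$ plus half the square of its transverse trace. Also $H_{ii}\ge({\rm tr}K_{ii})^2/3$. Jensen's inequality then gives
\begin{equation}
\chi_{u^2}\ge\langle u^2\rangle^2\Big[\frac13+\rho\int g\,\Big(S_L^2+\frac12S_T^2\Big)\,d^3r\Big].
\label{free}
\end{equation}
Every quantity here is accessible to particle tracking. Antiparallel motion, which was observed near the first minimum of $g$ \cite{wcw}, raises the bound just as parallel motion does.

\section{Conclusions}

We have shown that detailed balance and translation invariance force the mobilities of colloidal particles to be correlated over long distances. If particles remain within a few diameters of their starting points for a long time $t$, the integrated mobility correlation is at least of order $t^{1/2}$, up to the static factor and the small loss in exponent stated above. This answers the question of divergence left open in \cite{wcw}, in the following sense: if the cage lifetime diverges in equilibrium at finite activity, the range of $S_{\delta u}$ diverges at least as a power of it. Whether such a transition occurs is not addressed here. With Stokes hydrodynamics the range is infinite in any case, and $\chi_4$ has no finite large-volume limit.

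These results are compatible with the exponential decay measured over the first ten diameters or so. Our constants are not optimized, and the tails may be weak on that scale. The bounds concern the complete correlation functions, and do not imply that rearranging regions grow as a power of time. They imply that the size of those regions cannot in general be read from $\chi_4$, and favour measures insensitive to smooth collective motion, such as bond breaking \cite{shiba}. Finally, the proofs require equilibrium and a sample without walls. They do not cover aging glasses, metastable fluids that eventually crystallize, or the screening of flow by a coverslip.

\end{document}
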